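\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\su}{\subseteq}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Non-matrix identities of enveloping algebras]{Non-matrix identities in enveloping algebras of restricted Lie superalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usefi determined the restricted Lie superalgebras $L$ of characteristic $p>2$ for which the enveloping algebra $u(L)$ satisfies a polynomial identity that fails for $2\times2$ matrices. We give a short proof using only the PBW Theorem and textbook theorems of Posner, Regev and Jacobson. In particular, the classification of enveloping algebras with a polynomial identity is not needed. Over an imperfect field the criterion has to be applied after passing to the perfect closure.
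\end{abstract}

\maketitle

\section{Introduction}

A polynomial identity (PI) of associative algebras over a field $\F$ is \emph{non-matrix} when it fails in $M_2(\F)$. Such an identity forces the commutator ideal to be nil. Bounding the nil index in positive characteristic is a much harder matter, studied by Kemer \cite{K} and Samoilov \cite{S}.

The study of identities in enveloping algebras goes back to Latyshev \cite{L} and Bahturin \cite{B}. Passman \cite{Pa} and Petrogradsky \cite{P91} decided when the enveloping algebra of a restricted Lie algebra is PI, and Petrogradsky \cite{P92} went on to restricted Lie superalgebras. For non-matrix identities the corresponding results are due to Riley and Wilson \cite{RW} and to Usefi \cite{U1,U2}.

Throughout, $L=L_0\oplus L_1$ is a restricted Lie superalgebra with bracket $(\,,)$ over a field $\F$ of characteristic $p>2$, and $u(L)$ is its restricted enveloping algebra. For $p=3$ the axioms include $((y,y),y)=0$ for odd $y$. We give a new proof of Usefi's theorem, in the following form.

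\begin{thm}\label{main}
Consider the following conditions.
\begin{enumerate}
\item $u(L)$ satisfies a non-matrix PI.
\item The commutator ideal of $u(L)$ is nil of bounded index.
\item $u(L)$ is a PI-algebra, $(L_0,L_0)$ is $p$-nilpotent, and $L_1$ has an $L_0$-submodule $M$ such that $\dim L_1/M\leq1$, $(L_1,L_0)\su M$, and $(M,L_1)$ is $p$-nilpotent.
\end{enumerate}
If $\F$ is perfect, they are equivalent. If $\F$ is arbitrary, with perfect closure $\K$, then $(3)\Rightarrow(2)\Leftrightarrow(1)$, and $L$ satisfies $(1)$ exactly when $L\otimes_\F\K$ satisfies $(3)$.
\end{thm}

In \cite[Theorem 1.1]{U1} the equivalence is asserted over every field. However, $(1)\Rightarrow(3)$ is false over every imperfect field. Usefi showed this in \cite{U2}, where he added the hypothesis that $\F$ is perfect, and we recall his example in Section~\ref{sec-imperfect}. Every other implication asserted in \cite[Theorem 1.1]{U1}, except the equivalent $(2)\Rightarrow(3)$, is proved here over all fields.

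The argument in \cite{U1} rests on Petrogradsky's classification, Kemer's theorem on the radical of a relatively free algebra, the theorems of Levitzki and Shirshov, and Clifford algebras over a localization. The revised argument in \cite{U2} avoids Kemer's theorem and the Clifford algebras. It uses instead a result of \cite{RW} derived from Braun's theorem, a PBW computation, and an induction on the derived length. None of these tools is used below.

The proof has three parts. In Section~\ref{sec-PI} we obtain the one consequence of \cite{P92} that is needed, by evaluating a single identity on a triangular system of elements. For $(1)\Rightarrow(3)$, the uniform bounds come from the direct power $u(L)^\N$, and the inequality $\dim L_1/M\le1$ comes from one explicit $2\times2$ representation. For $(3)\Rightarrow(2)$, we work with a set of nilpotent elements that is stable under brackets, so that no restricted ideals or $p$-closures have to be controlled. The plan of this last part, with a matrix argument between two nilpotent layers, is taken from \cite{RW,U1}; Riley and Wilson trace the matrix argument to Passman. Both implications are proved in Section~\ref{sec-nonmatrix}.

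\section{Preliminaries}

Put $R=u(L)$. Thus $R$ is generated by $L$ subject to $xy-(-1)^{ij}yx=(x,y)$ for $x\in L_i$, $y\in L_j$, and $x^p=x^{[p]}$ for $x\in L_0$. We write $[u,v]=uv-vu$. For subsets $X,Y$, the symbols $XY$ and $(X,Y)$ denote linear spans. An \emph{ideal} of $L$ is a homogeneous subspace $N$ with $(N,L)\su N$; it need not be closed under the $p$-map.

A subset $X$ of an algebra is \emph{bounded} if there is an $n$ such that $x^n=0$ for all $x\in X$. For subsets of $L_0$, this is what $p$-nilpotent means. A $\Z_2$-graded algebra is \emph{supercommutative} if $uv=(-1)^{ij}vu$ whenever $u,v$ have parities $i,j$.

By the PBW Theorem \cite{BMPZ}, any ordered homogeneous basis of $L$ gives a basis of $R$, consisting of the ordered monomials with exponents less than $p$ on even elements and at most $1$ on odd ones. Hence the graded algebra $\gr R$ of the degree filtration is the supercommutative algebra on $L$ with the relations $x^p=0$, $x\in L_0$. We quote three further results.

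\begin{thm}[Posner; see \cite{Ro}]\label{posner}
If $S$ is a prime PI-algebra with center $Z$, then localizing $S$ at $Z\setminus\{0\}$ gives a finite-dimensional central simple algebra over the field of fractions of $Z$.
\end{thm}

\begin{thm}[Regev \cite{Re}]\label{regev}
For every PI-algebra there is a constant $C$ such that, modulo its identities, the multilinear polynomials in $m$ given variables span a space of dimension at most $C^m$, for all $m$.
\end{thm}

\begin{thm}[Jacobson {\cite[Chapter II, \S2]{J}}]\label{jacobson}
Let $W$ be a set of nilpotent elements of a finite-dimensional associative algebra. If for all $v,w\in W$ there is a scalar $\gamma$ with $vw+\gamma wv\in W$, then $W$ generates a nilpotent subalgebra.
\end{thm}

Call a set $W\su L_0\cup L_1$ \emph{invariant} if $(w,x)\in W$ for all $w\in W$ and all homogeneous $x\in L$. In that case the relations $wx=\pm xw+(w,x)$ show that $WR=RW$, so $WR$ is an ideal of $R$.

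\begin{lem}\label{finite}
Let $W$ be an invariant set of nilpotent elements, and let $J$ be an ideal of $R$. If $W$ spans a finite-dimensional space modulo $J$, then some power of $WR$ lies in $J$.
\end{lem}

\begin{proof}
Work modulo $J$, and let $w_1,\dots,w_m\in W$ span this space. By the usual straightening, the subalgebra generated by $W$ is spanned by monomials $w_1^{k_1}\cdots w_m^{k_m}$, only finitely many of which are nonzero. It is therefore nilpotent by Theorem~\ref{jacobson}. Finally, $(WR)^n=W^nR$.
\end{proof}

\section{Arbitrary PI}\label{sec-PI}

The next statement is a weak form of the theorem in \cite{P92}. The ideal $N$ in its proof was introduced by Bahturin \cite{B}, and the identity \eqref{identity} is \cite[Proposition 4.1.11]{BMPZ}. The established route from that identity to the conclusion passes through delta sets and P.~M.~Neumann's theorem on bilinear maps; see \cite{BW}. We use instead a triangular selection, of a kind familiar from work on tensors of large rank.

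\begin{prop}\label{N}
If $R$ satisfies a PI, then $L$ has an ideal $N$ of finite codimension such that $(N,N)$ is finite-dimensional.
\end{prop}

\begin{proof}
It suffices to find a homogeneous \emph{subspace} $V$ of finite codimension with $\dim(V,V)<\infty$. Indeed, the homogeneous $x$ with $\dim(x,L)<\infty$ span an ideal $N$, by the Jacobi identity, and $N\supseteq V$. Writing $N=V+U$ with $U$ homogeneous and finite-dimensional, we see that $(N,N)\su(V,V)+(U,L)$ is finite-dimensional.

Suppose there is no such $V$. As finite codimension is preserved by finite intersections, there are $i,j\in\Z_2$ such that $\dim(V_i,V_j)=\infty$ for every homogeneous subspace $V$ of finite codimension.

\medskip\noindent\emph{Step 1.}
There are $x_m\in L_i$, $y_m\in L_j$ and linear forms $\lambda_m$ on $L_{i+j}$, for $m\geq1$, such that $\lambda_m((x_m,y_m))=1$ and
\begin{equation}\label{triangular}
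\lambda_a((x_b,y_c))=0\quad\text{if the largest of $a,b,c$ occurs only once.}
\end{equation}
Assume that those with index less than $m$ have been chosen. The conditions $\lambda_a((x,y_c))=0$ on $x\in L_i$ and $\lambda_a((x_b,y))=0$ on $y\in L_j$, for $a,b,c<m$, define a homogeneous subspace $V$ of finite codimension. Choose $x_m\in V_i$ and $y_m\in V_j$ with $(x_m,y_m)$ outside the span of the $(x_b,y_c)$, $b,c<m$. Then choose $\lambda_m$ to vanish on that span and to take the value $1$ at $(x_m,y_m)$.

\medskip\noindent\emph{Step 2.}
Take $n$ with $n!>C^{2n}$, where $C$ is given by Theorem~\ref{regev}. The $n!$ multilinear polynomials
\[
\prod_{b=1}^n\bigl(X_bY_{\sigma(b)}-(-1)^{ij}Y_{\sigma(b)}X_b\bigr),\qquad\sigma\in S_n,
\]
are linearly dependent modulo the identities of $R$. After renumbering the variables $Y_c$, we may assume that the identity permutation has coefficient $1$ in such a dependence. Thus
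\begin{equation}\label{identity}
\sum_{\sigma\in S_n}\alpha_\sigma\,(x_1,y_{\sigma(1)})\cdots(x_n,y_{\sigma(n)})=0,\qquad\alpha_{\mathrm{id}}=1,
\end{equation}
in $R$, and hence in the component of degree $n$ of $\gr R$.

\medskip\noindent\emph{Step 3.}
Let $T$ be generated by $t_1,\dots,t_n$ subject to $t_a^2=0$ and $t_at_b=(-1)^{i+j}t_bt_a$. Send $v\in L_{i+j}$ to $\sum_a\lambda_a(v)t_a$, and send the other component of $L$ to zero. This respects the relations of $\gr R$, so it defines a homomorphism $\gr R\to T$. Applied to \eqref{identity}, it gives
\[
\sum_{\sigma,\tau\in S_n}\alpha_\sigma\prod_{b=1}^n\lambda_{\tau(b)}((x_b,y_{\sigma(b)}))\,t_{\tau(b)}=0.
\]
Consider a nonzero term. The index $n$ appears exactly three times among the triples $(\tau(b),b,\sigma(b))$, and by \eqref{triangular} no triple contains it exactly once. So one triple is $(n,n,n)$. Deleting it and repeating the argument shows that $\sigma=\tau=\mathrm{id}$. The sum therefore equals $t_1\cdots t_n\neq0$, a contradiction.
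\end{proof}

\section{Non-matrix PI}\label{sec-nonmatrix}

Part (a) of the following lemma is standard. Part (b) follows from it by the classical device of passing to a direct power.

\begin{lem}\label{bounded}
Suppose that $R$ satisfies a non-matrix identity $f$.
\begin{enumerate}
\item[(a)] The nilpotent elements of $R$ form an ideal containing all commutators.
\item[(b)] The set of all commutators $[u,v]$ is bounded. If $X,Y\su R$ are bounded, then so are the sets of all $x+y$, of all $ux$, and of all $xu$, where $x\in X$, $y\in Y$, $u\in R$.
\end{enumerate}
In particular, a finite-dimensional space of nilpotent elements is bounded.
\end{lem}

\begin{proof}
(a) Let $S$ be a prime quotient of $R$ with center $Z$, and apply Theorem~\ref{posner}. If $Z$ is finite, then $S\cong M_n(Z)$ by Wedderburn's theorems. If $Z$ is infinite, then $S$ is Zariski dense in $S\otimes_ZE\cong M_n(E)$, where $E$ is an algebraically closed field containing $Z$. Either way, $f$ holds in the $n\times n$ matrices over an extension of $\F$, so $n=1$ and $S$ is commutative. Thus $R$ is commutative modulo its prime radical, which is nil, and (a) follows.

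(b) The proof of (a) applies to any algebra satisfying $f$, in particular to $R^\N$. A subset of $R$ is bounded if and only if every sequence in it is a nilpotent element of $R^\N$. So (b) follows from (a) for $R^\N$.
\end{proof}

\begin{prop}\label{necessity}
If $\F$ is perfect, then $(1)$ implies $(3)$.
\end{prop}

\begin{proof}
Let $I$ be the ideal of nilpotent elements of $R$, and put $M=L_1\cap I$. Brackets with an even element are commutators, so $(L_0,L)\su I$. In particular $(L_1,L_0)\su M$, and $M$ is an $L_0$-module.

\medskip\noindent\emph{Step 1.} $(L_0,L_0)$ and $(M,L_1)$ are bounded.

Take $N$ as in Proposition~\ref{N}. For homogeneous subspaces $X,Y$ of $L$, let $x_1,\dots,x_k$ span $X$ modulo $X\cap N$, and let $y_1,\dots,y_l$ span $Y$ modulo $Y\cap N$. Then
\[
(X,Y)=(X\cap N,Y\cap N)+\sum_a(x_a,Y)+\sum_b(X,y_b).
\]
So every element of $(X,Y)$ is a sum of at most $\dim(N,N)+k+l$ brackets $(x,y)$ with $x\in X$, $y\in Y$. By Lemma~\ref{bounded}, $(L_0,L_0)$ is bounded. Since $(m,y)=my+ym$ for odd $m,y$, the same will follow for $(M,L_1)$ once $M$ is known to be bounded.

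Now $(M\cap N,M\cap N)$ is a finite-dimensional subspace of $I$, so it is bounded, and it contains $m^2=\frac12(m,m)$ for every $m\in M\cap N$. Hence $M\cap N$ is bounded. So is $M$, which is the sum of $M\cap N$ and a finite-dimensional subspace of $I$.

\medskip\noindent\emph{Step 2.} $\dim L_1/M\leq1$.

The algebra $A=R/I$ is commutative and has no nonzero nilpotent elements. Denote images in $A$ by the same letters, and let $A\otimes A$ be the ordinary tensor product over $\F$. Define a linear map $\rho\colon L\to M_2(A\otimes A)$ by
\[
\rho(x)=(x\otimes1+1\otimes x)\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}y\otimes1&1\otimes y\\1\otimes y&-y\otimes1\end{pmatrix}
\]
for $x\in L_0$ and $y\in L_1$. Then $\rho(x)$ is central, $\rho((L_0,L))=0$, and $\rho(x)^p=\rho(x^{[p]})$. For $y,z\in L_1$ we have
\[
\rho(y)\rho(z)=\begin{pmatrix}s&d\\-d&s\end{pmatrix},\qquad s=yz\otimes1+1\otimes yz,\quad d=y\otimes z-z\otimes y.
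\]
Exchanging $y$ and $z$ fixes $s$ and negates $d$. Since $(y,z)=2yz$ in $A$, we get $\rho(y)\rho(z)+\rho(z)\rho(y)=\rho((y,z))$. Thus $\rho$ extends to an algebra homomorphism on $R$.

The element $[y,z]$ is nilpotent, and $\rho([y,z])^2$ is the scalar matrix $-4d^2$. So for some power $q$ of $p$,
\[
0=d^q=y^q\otimes z^q-z^q\otimes y^q.
\]
This says that $y^q$ and $z^q$ are linearly dependent in $A$. As $\F$ is perfect, the dependence can be written as $(\alpha y+\beta z)^q=0$, with $\alpha,\beta\in\F$ not both zero. Then $\alpha y+\beta z\in M$. So any two elements of $L_1$ are linearly dependent modulo $M$.
\end{proof}

The subspace $M$ just constructed consists of the odd $y$ for which $(y,y)$ is $p$-nilpotent. It is the one specified in the version of the theorem in \cite{U2}.

\begin{prop}\label{sufficiency}
Over any field $\F$, $(3)$ implies $(2)$.
\end{prop}

\begin{proof}
Consider the union of three subspaces
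\[
W=(L_0,L_0)\cup(M,L_1)\cup M.
\]
It is invariant because $(L_1,L_0)\su M$. It is bounded because $m^2\in(M,L_1)$ for $m\in M$. Fix a power $q$ of $p$ with $w^q=0$ for all $w\in W$. The algebra $R/WR$ is generated by $L_0$ and at most one odd element, and these generators commute. So $WR$ contains the commutator ideal, and it is enough to show that $WR$ is bounded.

Take $N$ as in Proposition~\ref{N} and intersect it with the ideal $L_0+M$, so that $N_1\su M$. Then all brackets of homogeneous elements of $N$ lie in $W$. The sets $W'=W\cap(N,N)$ and $W''=W\cap N$ are invariant, and give ideals
\[
W'R\su W''R\su WR.
\]
The span of $W'$ is finite-dimensional. So is the span of $W$ modulo $W''R$, because each of the three subspaces meets $N$ in finite codimension. By Lemma~\ref{finite}, both $W'R$ and $WR/W''R$ are nilpotent. It remains to show that $W''R/W'R$ is bounded.

From now on we work in the $\Z_2$-graded algebra $\bar R=R/W'R$. Here $N$ generates a supercommutative unital subalgebra $D$. Every homogeneous element $b$ of $B=W''D$ satisfies $b^q=0$. Indeed, an odd $b$ has square zero, while an even $b$ is a sum of commuting even terms $wd$, with $w\in W''$ and $d\in D$ homogeneous, and $(wd)^q=\pm w^qd^q=0$.

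By the PBW Theorem, $\bar R=De_1+\dots+De_r$ for finitely many elements $e_1=1,e_2,\dots,e_r$. Hence $W''\bar R=Be_1+\dots+Be_r$. Given $u$ in this ideal, write $e_iu=\sum_jb_{ij}e_j$ with $b_{ij}\in B$. Then
\[
u^n=e_1u^n=\sum_{j_1,\dots,j_n}b_{1j_1}b_{j_1j_2}\cdots b_{j_{n-1}j_n}e_{j_n}.
\]
The even and odd parts of the $b_{ij}$ are at most $2r^2$ elements that commute up to sign and have zero $q$th power. Any product of $2r^2q$ of them vanishes, so $u^{2r^2q}=0$. This exponent does not depend on $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (2) gives an identity $[X,Y]^n=0$. It is non-matrix because $[e_{12},e_{21}]$ is invertible in $M_2(\F)$. Thus $(2)\Rightarrow(1)$ over any field. Together with Propositions~\ref{necessity} and~\ref{sufficiency}, this gives $(3)\Rightarrow(2)\Rightarrow(1)$ in general, and the equivalence when $\F$ is perfect.

Now let $\F$ be imperfect, and hence infinite. The algebra $u(L\otimes\K)=R\otimes\K$ then satisfies every identity of $R$, and an identity that fails in $M_2(\F)$ also fails in $M_2(\K)$. So (1) passes from $L$ to $L\otimes\K$, for which the three conditions are equivalent. Condition (2) passes back from $R\otimes\K$ to its subring $R$, and implies (1).
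\end{proof}

\section{Imperfect fields}\label{sec-imperfect}

The following is \cite[Example 4.1]{U2}. It shows that $\K$ cannot be replaced by $\F$ in the last assertion of Theorem~\ref{main}.

\begin{eg}
Let $t\in\F$ have no $p$th root in $\F$. Let $L_1$ have basis $y,z$, let $L_0$ be central with basis $a=(y,y)$, $b=(y,z)$, $c=(z,z)$, and put
\[
a^{[p]}=a,\qquad b^{[p]}=ta,\qquad c^{[p]}=t^2a.
\]
Over $\K$, let $w=z-t^{1/p}y$. Then $(w,y)^{[p]}=(w,z)^{[p]}=0$. So the finite-dimensional superalgebra $L\otimes\K$ satisfies (3) with $M=\K w$, and therefore $L$ satisfies (1) and (2).

On the other hand, a nonzero $v=\alpha y+\beta z$ with $\alpha,\beta\in\F$ has $(v,v)^{[p]}=(\alpha^p+t\beta^p)^2a\neq0$. Since $a^{[p]}=a$, the element $(v,v)$ is not $p$-nilpotent. The only subspace $M\su L_1$ for which $(M,L_1)$ is $p$-nilpotent is thus $M=0$, of codimension $2$. So $L$ does not satisfy (3).
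\end{eg}

\end{document}
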